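\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\newcommand{\pa}{\partial}
\newcommand{\mf}[1]{\mathbf{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Phase separation: a short proof of the sharp decay]{On phase separation in systems of coupled elliptic equations: a short proof of the sharp decay estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Soave and Zilio proved that uniformly bounded positive solutions of
\[
-\Delta u_{i,\beta}=f_{i,\beta}(x,u_{i,\beta})-\beta u_{i,\beta}\sum_{j\neq i}a_{ij}u_{j,\beta}^2
\]
satisfy the sharp interior estimate $\beta u_{i,\beta}^2u_{j,\beta}^2\le C$ for $i\ne j$. Their proof depends on a uniform Lipschitz bound, which is the difficult step. We prove the estimate directly, from the maximum principle and the classical Alt-Caffarelli-Friedman formula, with no blow-up and no uniform regularity theory. The faster decay at singular points of the free boundary, and the Lipschitz bound itself, are then obtained as consequences.
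\end{abstract}

\maketitle

\section{Introduction}

This paper concerns point-wise bounds for strongly competing systems. The model is the Gross-Pitaevskii system
\[
-\Delta u_{i,\beta}+\lambda_{i,\beta}u_{i,\beta}=\mu_iu_{i,\beta}^3-\beta u_{i,\beta}\sum_{j\neq i}a_{ij}u_{j,\beta}^2,\qquad i=1,\dots,k,
\]
which describes mixtures of Bose-Einstein condensates and also serves to approximate optimal partitions. As $\beta\to+\infty$ the densities segregate. Uniform bounds and the regularity of the limits are studied in \cite{CaLi,NTTV,STTZ,SZ15,TT}.

The rate of segregation was first determined by Berestycki, Lin, Wei and Zhao \cite{BLWZ}, for two densities on an interval: at points where the densities agree, both are of order exactly $\beta^{-1/4}$. Wang \cite{Wa14} bounded the product of the densities for entire solutions with linear growth. Soave and Zilio \cite{SZ17} then established the upper bound for general systems in dimension $N\le4$, and our purpose is to give a short proof of their theorem. Matching lower bounds near flat interfaces can be found in \cite{Wa17}.

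Let $\Omega\subset\R^N$ be any domain, and let $\mf u_\beta=(u_{1,\beta},\dots,u_{k,\beta})$ be weak solutions of
\begin{equation}\tag{$P_\beta$}\label{P}
\begin{cases}
-\Delta u_{i,\beta}=f_{i,\beta}(x,u_{i,\beta})-\beta u_{i,\beta}\sum_{j\neq i}a_{ij}u_{j,\beta}^2&\text{in $\Omega$}\\
u_{i,\beta}>0&\text{in $\Omega$,}
\end{cases}\qquad i=1,\dots,k,
\end{equation}
with $\beta>0$, $a_{ij}>0$ and $f_{i,\beta}\in\mathcal C^1(\Omega\times\R)$. The standing assumptions are those of \cite{SZ17}:
\begin{itemize}
\item[(F1)] $|f_{i,\beta}(x,s)|\le Cs$ for $x\in\Omega$ and $s\in[0,1]$, with $C$ independent of $\beta$;
\item[(F2)] every sequence $\beta\to+\infty$ has a subsequence along which each $f_{i,\beta}$ converges locally uniformly to some $f_i\in\mathcal C^1(\Omega\times\R)$;
\item[(U1)] $u_{i,\beta}\le m$ in $\Omega$, with $m$ independent of $i$ and $\beta$.
\end{itemize}
In \cite{SZ17} it is also required that $N\le4$ and $a_{ij}=a_{ji}$. We need neither condition, except when speaking of the singular set $\Sigma$ below.

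\subsection{Main results: asymptotic estimates}

The main theorem is \cite[Theorem 1.1]{SZ17}.

\begin{theorem}\label{thm: main}
Let $K\Subset\Omega$ be compact. There is a constant $C$, independent of $\beta$, such that
\[
\beta\,u_{i,\beta}^2\,u_{j,\beta}^2\le C\qquad\text{in $K$, whenever $i\neq j$.}
\]
\end{theorem}

The proof in \cite{SZ17} is a blow-up argument based on the uniform Lipschitz bound of \cite{SZ15}, and it is pointed out there that H\"older bounds would not suffice. The Lipschitz bound is the subject of a whole paper. It combines the uniform H\"older theory, a further blow-up analysis, an Almgren formula, and an Alt-Caffarelli-Friedman formula perturbed so as to apply to the system. This scheme was extended to variable coefficients in \cite{DT}. According to the introduction of \cite{Zh}, a recent joint work of its author with Zhang removes (F2) and the restriction on $N$ by a different blow-up argument, and also recovers Theorem \ref{thm: main}. In \cite{Zh} the method is adapted to asymmetric Lotka-Volterra systems, where the product estimate again comes after the Lipschitz bound.

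We use none of these results. Theorem \ref{thm: main} is an immediate consequence of the following scale-invariant inequality for pairs of subsolutions.

\begin{theorem}\label{thm: local}
Let $N\ge1$, $\beta,R>0$ and $0\le\Lambda\le R^{-2}$. If $u,v\in\mathcal C^2(\overline{B_R})$ are positive and
\[
\Delta u\ge\beta uv^2-\Lambda u,\qquad\Delta v\ge\beta u^2v-\Lambda v\qquad\text{in $B_R$},
\]
then, with $C$ depending only on $N$,
\begin{equation}\label{eq: local}
\beta\,u(0)^2v(0)^2\le\frac{C}{R^2}\,\sup_{B_R}u\,\sup_{B_R}v.
\end{equation}
\end{theorem}

The idea is to modify the functions instead of the monotonicity formula. If $uv\le st$ in a ball, then $(u-s)^+$ and $(v-t)^+$ are exactly segregated there. For $\Lambda=0$ they are also subharmonic, so the classical formula applies to them. Near a point where $uv$ is almost maximal, the maximum principle shows that $\sup u\cdot\sup v$ exceeds $uv$ by a fixed factor already at distance comparable to $(\beta uv)^{-1/2}$. Hence $s$ and $t$ can be chosen so that both truncations are substantial at that scale, and comparison with the scale $R$ gives \eqref{eq: local}.

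\subsection{Main results: two consequences}

The \emph{interface} $\Gamma_\beta$ is the set of points where $\max_iu_{i,\beta}$ is attained by at least two indices. By Theorem \ref{thm: main}, all the densities are $O(\beta^{-1/4})$ on $\Gamma_\beta\cap K$. Inequality \eqref{eq: local} also tells us when the decay is faster.

Suppose that $\mf u_\beta\to\mf u\not\equiv\mf 0$ locally uniformly, and that $f_{i,\beta}\to f_i$, along a sequence $\beta\to+\infty$. In the setting of \cite{SZ17}, the \emph{singular set} $\Sigma$ consists of the zeros $x_0$ of $\mf u$ at which the frequency
\[
\mathcal N(x_0,r):=\frac{r\int_{B_r(x_0)}\sum_i\big(|\nabla u_i|^2-f_i(x,u_i)u_i\big)}{\int_{\pa B_r(x_0)}|\mf u|^2}
\]
satisfies $\mathcal N(x_0,0^+)>1$. The next statement contains \cite[Theorem 1.5]{SZ17}.

\begin{corollary}\label{cor: singular}
Let $x_\beta\to x_0\in\Omega$. Assume that $x_0\in\Sigma$ or, more generally, that $|\mf u(x)|=o(|x-x_0|)$ as $x\to x_0$. Then $\beta u_{i,\beta}^2(x_\beta)u_{j,\beta}^2(x_\beta)\to0$ for all $i\ne j$. In particular, if $x_\beta\in\Gamma_\beta$, then
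\[
\beta^{1/4}\sum_{i=1}^ku_{i,\beta}(x_\beta)\to0.
\]
\end{corollary}

The usual order of deduction can also be reversed: Theorem \ref{thm: main} and linear estimates yield the Lipschitz bound of \cite{SZ15}.

\begin{corollary}\label{cor: Lip}
Let $K\Subset\Omega$ be compact. There is $C>0$ such that $|\nabla\mf u_\beta|\le C$ in $K$ for all sufficiently large $\beta$.
\end{corollary}

The remaining results of \cite{SZ17}, such as the lower bounds, the blow-up profiles and the flatness of $\Gamma_\beta$, are not treated here.

Several of our devices are borrowed. Applying the formula of \cite{ACF} to truncated solutions goes back to Caffarelli's work on a scalar singular perturbation problem \cite{Ca95}. Lemma \ref{lem: growth} adapts the non-degeneracy argument for the obstacle problem \cite{Ca98}. The selection of a point by a weighted maximum is standard (compare the doubling lemma in \cite{PQS}), and so is the addition of a variable to absorb a linear term. The proof of Corollary \ref{cor: Lip} follows the Harnack-Hopf scheme of Berestycki, Caffarelli and Nirenberg \cite{BCN}. Its splitting according to the level $T\beta^{-1/4}$ also appears in \cite{Wa17}, where the Lipschitz bound is an input. What we have not found in the literature is Lemma \ref{lem: overlap} and its use to prove Theorem \ref{thm: local}.

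\subsection*{Structure of the paper and some notation}
Section \ref{sec: prel} deals with subharmonic functions only. Theorems \ref{thm: local} and \ref{thm: main} are proved in Section \ref{sec: decay 1}. The two corollaries, which play no role in those proofs, occupy Section \ref{sec: decay 2}.

We write $B_r=B_r(0)$ and $M_r(w):=\sup_{B_r}w$. The letter $C$ denotes positive constants that may vary and never depend on $\beta$. In Section \ref{sec: prel} and in the proof of Theorem \ref{thm: local} they depend only on $N$.

\section{Preliminaries}\label{sec: prel}

\subsection{The monotonicity formula for segregated pairs}

Our one non-elementary tool is the theorem of Alt, Caffarelli and Friedman \cite{ACF}, in its textbook form \cite[Section 2.2]{PSU}.

\begin{proposition}\label{prop: ACF}
Let $N\ge2$, and let $U,V$ be bounded, continuous, nonnegative subharmonic functions in $B_R$ with $UV\equiv0$. Then
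\[
J(r):=\frac1{r^4}\int_{B_r}\frac{|\nabla U|^2}{|x|^{N-2}}\int_{B_r}\frac{|\nabla V|^2}{|x|^{N-2}}
\]
is non-decreasing in $(0,R)$, and $J(R/2)\le CR^{-4}M_R(U)^2M_R(V)^2$.
\end{proposition}

\subsection{Overlapping pairs}

Truncation turns this into an inequality for arbitrary pairs.

\begin{lemma}\label{lem: overlap}
Let $N\ge2$, and let $u,v$ be bounded, continuous, nonnegative subharmonic functions in $B_R$. For $0<r\le R$,
\[
\sqrt{M_r(u)M_r(v)}\le\sqrt{M_R(uv)}+C\,\frac rR\,\sqrt{M_R(u)M_R(v)}.
\]
\end{lemma}

\begin{proof}
Put $A:=M_r(u)$ and $B:=M_r(v)$. We may assume that $r\le R/4$ and $AB>M_R(uv)$, since otherwise the inequality holds with $C=4$. Define $\theta\in[0,1)$ by $\theta^2AB=M_R(uv)$, and let
\[
U:=(u-\theta A)^+,\qquad V:=(v-\theta B)^+.
\]
These functions are subharmonic. They are never both positive, because $uv\le\theta^2AB$ in $B_R$.

Let $\overline U,\overline V$ be their averages over $B_{2r}$. The mean value inequality on the balls $B_r(x)$, $x\in B_r$, gives $(1-\theta)A\le2^N\overline U$ and $(1-\theta)B\le2^N\overline V$. Using $UV\equiv0$, and then the Cauchy-Schwarz and Poincar\'e inequalities, we find
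\begin{align*}
\overline U\,\overline V&=-\frac1{|B_{2r}|}\int_{B_{2r}}(U-\overline U)(V-\overline V)\\
&\le Cr^{2-N}\|\nabla U\|_{L^2(B_{2r})}\|\nabla V\|_{L^2(B_{2r})}\le Cr^2J(2r)^{1/2}.
\end{align*}
Since $2r\le R/2$, Proposition \ref{prop: ACF} yields
\[
(1-\theta)^2AB\le C\frac{r^2}{R^2}M_R(u)M_R(v).
\]
This is the assertion, as $(1-\theta)\sqrt{AB}=\sqrt{AB}-\sqrt{M_R(uv)}$.
\end{proof}

\section{Decay estimates I}\label{sec: decay 1}

The competition terms enter the proof only through the next lemma.

\begin{lemma}\label{lem: growth}
Let $u,v\in\mathcal C^2(\overline{B_\rho})$ be positive, with $\Delta u\ge\beta uv^2$ and $\Delta v\ge\beta u^2v$. Let $a:=u(0)$ and $b:=v(0)$. If $\rho^2=8N/(\beta ab)$, then
\[
M_\rho(u)M_\rho(v)\ge\tfrac32ab.
\]
\end{lemma}

\begin{proof}
Suppose not. As $M_\rho(u)\ge a$ and $M_\rho(v)\ge b$, both $u/a$ and $v/b$ are then less than $3/2$ on $\overline{B_\rho}$. The function
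\[
w:=\frac ua+\frac vb-\frac{|x|^2}{\rho^2}
\]
equals $2$ at the origin and is less than $2$ on $\pa B_\rho$, so it attains its maximum at an interior point. There $u/a+v/b\ge2$, which forces $u>a/2$ and $v>b/2$. Hence, at that point,
\[
0\ge\Delta w\ge\beta\Big(\frac{uv^2}{a}+\frac{u^2v}{b}\Big)-\frac{2N}{\rho^2}>\beta\,\frac{a^2+b^2}{8}-\frac{\beta ab}4\ge0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: local}]
\textbf{Step 1)} \emph{The case $\Lambda=0$, $N\ge2$.}
Let $x_0$ be a maximum point of $(R-|x|)\,uv$ on $\overline{B_R}$, and set
\[
d:=R-|x_0|>0,\quad a:=u(x_0),\quad b:=v(x_0),\quad\rho^2:=\frac{8N}{\beta ab},\quad M^2:=M_R(u)M_R(v).
\]
By maximality,
\[
R\,u(0)v(0)\le d\,ab,\qquad\text{and}\qquad uv\le\tfrac54ab\quad\text{in $B_{d/5}(x_0)$}.
\]
We claim that
\begin{equation}\label{eq: claim}
\sqrt{ab}\le C\,\frac\rho d\,M.
\end{equation}
If $\rho\ge d/5$ this is clear, since $\sqrt{ab}\le M$. If $\rho<d/5$, we apply Lemma \ref{lem: growth} in $B_\rho(x_0)$ and Lemma \ref{lem: overlap} in $B_{d/5}(x_0)$:
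\[
\sqrt{\tfrac32ab}\le\Big(\sup_{B_\rho(x_0)}u\,\sup_{B_\rho(x_0)}v\Big)^{1/2}\le\sqrt{\tfrac54ab}+C\,\frac\rho d\,M.
\]
So \eqref{eq: claim} holds in this case too. Squaring it and inserting the value of $\rho$, we conclude that
\[
\beta R^2u(0)^2v(0)^2\le\beta d^2a^2b^2\le CM^2.
\]

\noindent\textbf{Step 2)} \emph{The general case.}
On the ball of radius $R$ in $\R^{N+1}$, let
\[
\tilde u(x,t):=u(x)\cosh(t/R),\qquad\tilde v(x,t):=v(x)\cosh(t/R).
\]
There $1\le\cosh^2(t/R)\le3$. Since $\Lambda\le R^{-2}$,
\[
\Delta\tilde u=(\Delta u+R^{-2}u)\cosh(t/R)\ge\beta\tilde uv^2\ge\frac\beta3\,\tilde u\tilde v^2,
\]
and likewise for $\tilde v$. Step 1, applied to $(\tilde u,\tilde v)$ with $\beta/3$ in place of $\beta$, gives \eqref{eq: local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By elliptic regularity, each $\mf u_\beta$ is of class $\mathcal C^2$. Let $K'\Subset\Omega$ be a compact neighbourhood of $K$. By (F2), $\limsup_{\beta\to+\infty}\sup_{K'\times[0,m]}|f_{i,\beta}|$ is finite. Together with (F1), this provides $\Lambda$ and $\bar\beta$ such that
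\begin{equation}\label{eq: Lambda}
|f_{i,\beta}(x,u_{i,\beta})|\le\Lambda u_{i,\beta}\qquad\text{in $K'$, for all $i$ and all $\beta\ge\bar\beta$}.
\end{equation}
Let $\underline a:=\min_{i\ne j}a_{ij}$, and fix $R>0$ with $\Lambda R^2\le1$ and $\overline{B_R(x)}\subset K'$ for all $x\in K$. Let $i\neq j$ and $\beta\ge\bar\beta$. Discarding the other competition terms in \eqref{P}, we see that the pair $(u_{i,\beta},u_{j,\beta})$ satisfies in $K'$ the inequalities of Theorem \ref{thm: local}, with $\underline a\beta$ in place of $\beta$. Therefore
\begin{equation}\label{eq: system local}
\beta u_{i,\beta}^2(x)u_{j,\beta}^2(x)\le\frac{C}{\underline a\,r^2}\,\sup_{B_r(x)}u_{i,\beta}\,\sup_{B_r(x)}u_{j,\beta}\qquad\text{for $x\in K$, $0<r\le R$}.
\end{equation}
Taking $r=R$ gives the bound $Cm^2/(\underline aR^2)$. For $\beta<\bar\beta$ we simply have $\beta u_{i,\beta}^2u_{j,\beta}^2\le\bar\beta m^4$.
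\end{proof}

\begin{remark}
The system $W_1''=W_1W_2^2$, $W_2''=W_1^2W_2$ has a positive solution on $\R$ with linear growth \cite{BLWZ}. The functions $\beta^{-1/4}W_i(\beta^{1/4}x_1)$ show that \eqref{eq: local} is optimal, up to the value of $C$.
\end{remark}

\section{Decay estimates II and Lipschitz bounds}\label{sec: decay 2}

\subsection{Decay around singular points}

\begin{proof}[Proof of Corollary \ref{cor: singular}]
We first recall why $\mf u$ vanishes faster than linearly at a point $x_0\in\Sigma$. The function $H(r):=r^{1-N}\int_{\pa B_r(x_0)}|\mf u|^2$ satisfies $(\log H)'=2\mathcal N(x_0,r)/r$ for small $r$. This is the integrated form of the identity $\Delta u_i^2=2|\nabla u_i|^2-2f_i(x,u_i)u_i$, see \cite[Theorem 2.2]{TT}. Hence $H(r)\le Cr^{2\gamma}$ for some $\gamma>1$ and all small $r$. By \eqref{eq: Lambda}, $-\Delta u_i\le\Lambda u_i$ near $x_0$, and the local maximum principle \cite[Theorem 8.17]{GT} gives $\sup_{B_r(x_0)}|\mf u|\le Cr^\gamma$.

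Thus $|\mf u(x)|=o(|x-x_0|)$ under either hypothesis. For each small $r$, \eqref{eq: system local} and uniform convergence imply
\[
\limsup_{\beta\to+\infty}\beta u_{i,\beta}^2(x_\beta)u_{j,\beta}^2(x_\beta)\le\frac C{r^2}\sup_{B_{2r}(x_0)}|\mf u|^2,
\]
and the right-hand side tends to $0$ with $r$. The last assertion follows because the two largest densities coincide on $\Gamma_\beta$.
\end{proof}

\subsection{From the decay estimate to the Lipschitz bound}

We shall use the Harnack inequality and the interior estimate
\begin{equation}\label{eq: gradient}
|\nabla w(x)|\le C\Big(r^{-1}\sup_{B_r(x)}|w|+r\sup_{B_r(x)}|\Delta w|\Big),
\end{equation}
see \cite[Theorems 8.20 and 3.9]{GT}.

\begin{proof}[Proof of Corollary \ref{cor: Lip}]
Fix $R\le1$ such that $K':=\{\dist(\cdot,K)\le2R\}\subset\Omega$. Let $\beta$ be so large that \eqref{eq: Lambda} holds and $\eps:=\beta^{-1/4}\le R$. We drop the index $\beta$ and write $S:=\sum_iu_i$. By Theorem \ref{thm: main} there is $T$, independent of $\beta$, such that $u_iu_j\le T^2\eps^2$ in $K'$ for $i\ne j$. We enlarge $T$ so that $\underline aT^2\ge N+\Lambda$. The equations then give
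\begin{equation}\label{eq: Laplacian}
|\Delta u_i|\le C\eps^{-2}\sum_{j\ne i}u_j+\Lambda u_i\qquad\text{in $K'$}.
\end{equation}

\noindent\textbf{Step 1)} \emph{Points where all the densities are small.}
Let $\dist(x,K)\le R$. By \eqref{eq: Laplacian}, $|\Delta S|\le C\eps^{-2}S$ in $B_\eps(x)$, so the Harnack inequality gives $S\le CS(x)$ in $B_{\eps/2}(x)$. From \eqref{eq: gradient} and \eqref{eq: Laplacian} we obtain
\begin{equation}\label{eq: small}
|\nabla\mf u(x)|\le CS(x)/\eps.
\end{equation}
It remains to consider points $x_0\in K$ at which one density, say $u_1$, exceeds $T\eps$. Let $d\in(0,R]$ be the largest radius such that $u_1>T\eps$ in $B:=B_d(x_0)$, and let $\delta(x):=d-|x-x_0|$.

\medskip
\noindent\textbf{Step 2)} \emph{In $B$, $u_1$ is close to a harmonic function.}
For $j\neq1$ we have $u_j\le T\eps$ and $\Delta u_j\ge N\eps^{-2}u_j$ in $\overline B$. Given $z\in B$, the function $\phi(x):=\sum_{l=1}^N\cosh\big(\sqrt N(x_l-z_l)/\eps\big)$ solves $\Delta\phi=N\eps^{-2}\phi$. Moreover $\phi(z)=N$, and $\phi\ge\frac12e^{\delta(z)/\eps}$ on $\pa B_{\delta(z)}(z)$. By comparison,
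\begin{equation}\label{eq: exp}
u_j\le C\eps e^{-\delta/\eps}\qquad\text{in $B$, for $j\ne1$}.
\end{equation}
Thus \eqref{eq: Laplacian} gives
\begin{equation}\label{eq: g}
|\Delta u_1|\le g:=C\big(1+\eps^{-1}e^{-\delta/\eps}\big)\qquad\text{in $B$}.
\end{equation}
The solution of $-\Delta G=g$ in $B$, $G=0$ on $\pa B$, is radial, and
\[
|G'(r)|=r^{1-N}\int_0^rs^{N-1}g(s)\,ds\le\int_0^dg(s)\,ds\le C.
\]
Let $h\ge0$ be the harmonic function in $B$ which equals $u_1-T\eps$ on $\pa B$. By the maximum principle,
\begin{equation}\label{eq: h}
|u_1-T\eps-h|\le G\le C\delta\qquad\text{in $B$}.
\end{equation}

\noindent\textbf{Step 3)} \emph{We have $h(x_0)\le Cd$.}
If $d=R$, this follows from $h\le m$. Otherwise $u_1(y)=T\eps$ at some $y\in\pa B$. Then $S(y)\le kT\eps$, and $|\nabla u_1(y)|\le C$ by \eqref{eq: small}. The Harnack inequality for the ball and \eqref{eq: h} give
\[
2^{1-N}\,\frac{\delta(x)}d\,h(x_0)\le h(x)\le u_1(x)-u_1(y)+C\delta(x)\qquad\text{for $x\in B$}.
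\]
We divide by $\delta(x)$ and let $x\to y$ along the radius.

\medskip
\noindent\textbf{Step 4)} \emph{Conclusion.}
By Step 3, the Harnack inequality and \eqref{eq: h}, $S\le C(\eps+d)$ in $B_{d/2}(x_0)$. If $d\le\eps$, then \eqref{eq: small} gives $|\nabla\mf u(x_0)|\le C$. If $d>\eps$, then $S\le Cd$ in $B_{d/2}(x_0)$. In that ball, \eqref{eq: g} gives $|\Delta u_1|\le C/d$, while for $j\ne1$ the equation and \eqref{eq: exp} give
\[
|\Delta u_j|\le(C\beta S^2+\Lambda)u_j\le C\eps^{-3}d^2e^{-d/(2\eps)}+C\le\frac Cd.
\]
Now \eqref{eq: gradient} with $r=d/2$ shows that $|\nabla\mf u(x_0)|\le C$.
\end{proof}

\end{document}
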